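\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\Hoch}{Hoch}

\begin{document}

\title{Formality of divided power algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dg algebra with divided powers can be formal as an associative algebra, as an $E_n$-algebra, as an $E_\infty$-algebra, as a commutative algebra, or as a divided power algebra. We prove that over every field of characteristic $p>0$ all these conditions are different, already for finite-dimensional simply-connected algebras. In particular, there is a divided power algebra which is $E_\infty$-formal but not formal as a commutative dg algebra. We also show that Harrison cohomology with $m$ arguments injects into Hochschild cohomology for all graded commutative algebras if and only if $m\le p$. These results extend two examples over $\F_2$ due to Flynn-Connolly, Moreno-Fern\'andez and Muro.
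\end{abstract}

\section{Introduction}

Over a field of characteristic zero, the formality of a commutative dg algebra (cdga) can be decided after forgetting commutativity. This is a theorem of Saleh \cite{Saleh}, extended to arbitrary quasi-isomorphism types by Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}. It rests on Barr's splitting of Harrison cochains off Hochschild cochains \cite{Barr}. Emprin \cite[Cor.~3.30]{Emprin} gives a truncated version for $C_\infty$-structures over more general rings.

\smallskip

In positive characteristic, Flynn-Connolly \cite{FC} separated commutative from associative quasi-isomorphism types by secondary Frobenius operations, and later conjectured that the difference disappears for divided power algebras. Flynn-Connolly, Moreno-Fern\'andez and Muro \cite[Section 4.1]{FMM} refuted this over $\F_2$. With a determinant Massey product, they found a divided power algebra which is associatively, but not commutatively, formal, as well as a non-zero class in the kernel of $\Harr^3\to\Hoch^3$. Their triple product is an associative invariant as soon as $2$ is invertible, so it cannot be used at odd primes.

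\smallskip

We treat all primes, and all the steps between associativity and divided powers. For a divided power algebra there are implications
\[
\text{formal with divided powers}\Rightarrow\text{formal as a cdga}\Rightarrow E_\infty\text{-formal}\Rightarrow\cdots\Rightarrow E_2\text{-formal}\Rightarrow E_1\text{-formal},
\]
the last condition being associative formality. None of them can be reversed.

\begin{theorem}\label{thm: main}
Let $k$ be a field of characteristic $p>0$ and let $n\ge1$. For each of the following properties, there is a finite-dimensional simply-connected divided power algebra over $k$ which has it.
\begin{enumerate}
\item It is $E_\infty$-formal, but not formal as a cdga.
\item It is $E_n$-formal, but not $E_{n+1}$-formal.
\item It is formal as a cdga, but not as a divided power algebra.
\end{enumerate}
\end{theorem}

Together with Saleh's theorem, either of (1) and (2) shows that associative formality implies commutative formality for divided power algebras over a field exactly when the field has characteristic zero. We also determine where the comparison of deformation complexes breaks down.

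\begin{theorem}\label{thm: Harrison}
Let $k$ be a field of characteristic $p>0$. The map $\Harr^{m}(H,H)\to\Hoch^{m}(H,H)$, where $m$ is the number of arguments, is injective for every graded commutative $k$-algebra $H$ if and only if $m\le p$. For each $m>p$ there is a finite-dimensional counterexample.
\end{theorem}

Whether $E_\infty$ and commutative quasi-isomorphism types agree is asked in the introduction of \cite{FC}. A negative answer is expected there, and a separate treatment by third-order cotriple products is announced, which we have not seen. Part (1) of Theorem~\ref{thm: main} gives a negative answer at every prime, with divided powers, and with one of the two algebras having zero differential. The closest precedent for (2) is that $C^*(S^n;\F_p)$ is $E_n$-formal and not $E_{n+1}$-formal; see Heuts and Land \cite{HL} and the references there. That algebra has no commutative model, and its non-formality is detected by a power operation which is zero on every cdga. Part (3) is much easier than the others, and adapts an example of Koblitz. As for Theorem~\ref{thm: Harrison}, failure for $m=2p$ goes back to Barr \cite[Section 4]{Barr}, and the case $(p,m)=(2,3)$ is in \cite{FMM}. The positive half is a short consequence of standard facts on Adams operations.

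\smallskip

Our main device is to work in squarefree multidegrees, where symmetric groups act freely. The resulting rectification principle is known from twisted commutative algebras; see Petersen \cite{Petersen} and Richter and Sagave \cite{RS}. We show that, with enough squarefree variables, a homology class of $\Sigma_p$ survives rectification as a higher obstruction to formality. We do not try to minimise dimensions, and we do not discuss whether $E_n$-formality for all finite $n$ implies $E_\infty$-formality.

\subsubsection*{Structure of the article}

Section~\ref{sec: squarefree} contains the constructions shared by the examples. Parts (1) and (2) of Theorem~\ref{thm: main} are proved in Sections~\ref{sec: Einfty} and~\ref{sec: En}, which are independent of each other. Theorem~\ref{thm: Harrison} is proved in Section~\ref{sec: Harrison}, and part (3) in Section~\ref{sec: PD}.

\subsubsection*{Notation and conventions}

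Throughout, $k$ is a field of characteristic $p>0$. Complexes are $\Z$-graded with differentials of degree $+1$, algebras are unital, and $f^*$ is the map induced by $f$ in cohomology. An algebra is \emph{simply-connected} if it is of the form $k\oplus A^{\ge2}$. We write $\Sym$ for the free graded commutative algebra. For $p=2$ we do not require odd elements of a cdga to square to zero, although they do in the algebras of Theorem~\ref{thm: main}.

A \emph{divided power algebra} is an augmented cdga $A=k\oplus A^+$ with operations $\gamma_i$ on the even elements of $A^+$, satisfying Cartan's identities and $d\gamma_i(x)=\gamma_{i-1}(x)\,dx$. We denote by $\E$ the Barratt--Eccles chain operad, and by $\E_1\subset\E_2\subset\cdots$ its filtration by $E_n$-operads \cite{BF}. Thus $\E_1$ is the associative operad, $\E(0)=\E(1)=k$, and $\E(r)$ is a free resolution of the trivial $k\Sigma_r$-module. An algebra of any of these kinds is \emph{formal} if a zig-zag of quasi-isomorphisms of that kind joins it to an algebra with zero differential. In the $E_n$ and $E_\infty$ cases we require the latter to be the cohomology ring, regarded as a cdga. Zig-zags are never required to respect auxiliary gradings.

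\section{Squarefree algebras}\label{sec: squarefree}

In this section, we set up the multigraded algebra used below and give a criterion for the existence of divided powers.

\smallskip

Fix $N\ge0$, and put $[N]=\{1,\dots,N\}$ and
\[
B=k[b_1,\dots,b_N]/(b_1^2,\dots,b_N^2),\qquad b_S=\prod_{i\in S}b_i\quad(S\subseteq[N]),
\]
with the $b_i$ of even degree. This algebra is $\mathbb N^N$-graded, and we identify subsets of $[N]$ with multidegrees in $\{0,1\}^N$. A multigraded object is \emph{squarefree} if it vanishes in all other multidegrees. Squarefree objects form a symmetric monoidal category, in which one discards the other multidegrees after taking a tensor product.

Squarefree $B$-modules are the representations of the poset of subsets of $[N]$. Their category has finite global dimension, and its indecomposable projectives are the ideals $b_SB$. For every multigraded $B$-module $X$, multidegree-preserving maps to $B$ are given by
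\begin{equation}\label{eq: duality}
\Hom_B(X,B)\cong\Hom_k(X_{[N]},k).
\end{equation}
Here a functional $\ell$ corresponds to the map sending $x\in X_S$ to $\ell(b_{[N]\setminus S}\,x)\,b_S$.

We use one more grading, the \emph{weight}, for which $B$ has weight $0$. It is counted as part of the multidegree, and $X_{(j)}$ denotes the part of weight $j$. Let $X$ be an $\E$-algebra in dg $B$-modules, concentrated in weights $0,\dots,p$, with $X_{(0)}=B$. For a map of dg $B$-modules $f\colon X_{(p)}\to Y$, put
\[
X[f]=X_{(0)}\oplus\dots\oplus X_{(p-1)}\oplus Y.
\]
This is an $\E$-algebra with $Y$ in weight $p$: operations of $X$ landing in weight $p$ are followed by $f$, and $B$ acts on $Y$ by the module structure. It is a cdga if $X$ is.

\begin{lemma}\label{lem: homotopic}
If $f$ and $f'$ are $B$-linearly homotopic, then $X[f]$ and $X[f']$ are quasi-isomorphic $\E$-algebras.
\end{lemma}

\begin{proof}
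A homotopy is a chain map $h$ from $X_{(p)}$ to the path complex of $Y$. The two endpoint projections give quasi-isomorphisms $X[f]\leftarrow X[h]\to X[f']$.
\end{proof}

We shall compare free $\E$-algebras with free commutative ones through the surjections
\begin{equation}\label{eq: comparison}
\E(r)\otimes_{\Sigma_r}W^{\otimes r}\longrightarrow \Sym^r W .
\end{equation}
Such a map is a quasi-isomorphism whenever $W^{\otimes r}$ is a bounded complex of projective $k\Sigma_r$-modules. For bounded $W$ and $r<p$, this is automatic.

\begin{lemma}\label{lem: PD}
Let $A$ be a cdga with an additional $\mathbb N^r$-grading, such that $A_0=k$ and $(A_\mu)^p=0$ for every multidegree $\mu\ne0$. Then $A$ admits divided powers.
\end{lemma}

\begin{proof}
For an even element $x\in A^+$ with components $x_\mu$, set
\[
E(x)=\prod_\mu\ \sum_{i<p}\frac{x_\mu^i}{i!}\,s^i\in A[s],
\]
and let $\gamma(x)$ be the coefficient of $s^p$. The hypothesis gives $E(x+x')=E(x)E(x')$, so
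\begin{equation}\label{eq: addition}
\gamma(x+x')=\gamma(x)+\gamma(x')+\sum_{0<i<p}\frac{x^i\,x'^{\,p-i}}{i!\,(p-i)!}.
\end{equation}
Every even or odd element of $A^+$ has zero $p$-th power. Hence, for $x,z\in A^+$ of equal parity, \eqref{eq: addition} shows that $\gamma(xz)$ is additive in $x$ and in $z$. As $\gamma$ vanishes on each $A_\mu$, we get $\gamma(xz)=0$. The identity $\gamma(cx)=c^p\gamma(x)$ is clear for $c\in k$, and now follows from \eqref{eq: addition} for all even $c\in A$. Also $p!\,\gamma(x)=0=x^p$. By \cite[Tag 07GS]{Stacks}, these two identities and \eqref{eq: addition} imply that $\gamma=\gamma_p$ for a unique system of divided powers on the even part of $A^+$.

If $i=\sum i_jp^j$ in base $p$, then $\gamma_i(x)$ is a scalar multiple of $\prod_j(\gamma^{\circ j}x)^{i_j}$. So $\gamma_i$ vanishes on products of two odd elements for $i\ge2$, and on $A_\mu$ for $i\ge p$. For $x\in A_\mu$, the identity $d\gamma_i(x)=\gamma_{i-1}(x)dx$ is the Leibniz rule if $i<p$, and both sides are zero if $i\ge p$. It extends to sums by the addition formula.
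\end{proof}

\section{\texorpdfstring{$E_\infty$}{E-infinity} vs commutative formality}\label{sec: Einfty}

In this section, we prove Theorem~\ref{thm: main}(1). The obstruction is a Massey-type product, represented by a cocycle in a $p$-th symmetric power which does not come from the homotopy orbits.

\subsection{The obstruction}

Take $N=2p-2$ if $p$ is odd, and $N=3$ if $p=2$. In both cases $H_{N-1}(\Sigma_p;k)\neq0$. Let $\alpha>2pN$ be a multiple of $2p$. Consider the quasi-free cdga $F$ on generators $b_1,\dots,b_N$ and $c_S$, for $S\subseteq[N]$, with
\[
|b_i|=2p,\qquad |c_S|=\alpha+(2p-1)|S|,\qquad db_i=0,\qquad
dc_S=\sum_{i\in S}(-1)^{|\{t\in S\,:\,t<i\}|}\,b_i\,c_{S\setminus\{i\}}.
\]
We write $a=c_\emptyset$, and give $c_S$ weight $1$, multidegree $S$ and \emph{homological degree} $|S|$. Let $K$ be the squarefree part of $F_{(1)}$. It is the Koszul resolution of $ka$ by projective squarefree $B$-modules: its component of multidegree $S$ is the tensor product of $|S|$ copies of the acyclic complex $k\to k$.

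Let $G$ be the component of multidegree $[N]$ of $K^{\otimes_Bp}$. In a basis element of $G$, each index $i$ occurs either as $b_i$ or in the subscript of one of the $p$ factors. Therefore
\begin{equation}\label{eq: G}
G\cong\bigl(k^p\xrightarrow{\ \mathrm{sum}\ }k\bigr)^{\otimes N},
\end{equation}
where the permutation module $k^p$ has homological degree $1$, and $\Sigma_p$ acts diagonally. The coinvariants $G_{\Sigma_p}$ are the component $F_{(p),[N]}$. Let $J_0$ be the kernel of $\E(p)\otimes_{\Sigma_p}G\to G_{\Sigma_p}$.

\begin{lemma}\label{lem: U}
There is a cocycle $U\in F_{(p),[N]}$ of homological degree $N$ whose image under the connecting map $\partial\colon H_N(G_{\Sigma_p})\to H_{N-1}(J_0)$ is non-zero.
\end{lemma}

\begin{proof}
The module $k^p$ is induced from $\Sigma_{p-1}$, so it is projective. Hence $G_h$ is projective for $h\ge1$, while $G_0=k$. Filtering $J_0$ by $h$, all the layers with $h\ge1$ are acyclic, and so $H_{N-1}(J_0)\cong H_{N-1}(\Sigma_p;k)\ne0$. By \eqref{eq: G}, the homology of $G$ is concentrated in degree $N$. Thus $H_{N-1}(\E(p)\otimes_{\Sigma_p}G)=0$, and $\partial$ is onto.
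\end{proof}

One may think of a morphism $g\colon F\to A$ as a defining system, and of $g^*[U]$ as the associated product. Let
\[
H=B\oplus ka\oplus Bu,\qquad |u|=p\alpha-N,
\]
be the trivial square-zero extension of $B$ by the module $ka\oplus Bu$, where $b_ia=0$ and $u$ has weight $p$.

\begin{proposition}\label{prop: A}
For $\alpha$ large, there is a finite-dimensional simply-connected divided power algebra $A$, quasi-isomorphic to $H$ as an $\E$-algebra, with a morphism of cdgas $g\colon F\to A$ such that $g^*[U]\ne0$.
\end{proposition}

\begin{proof}
We work in squarefree dg $B$-modules, discarding weights greater than $p$. We first construct a quasi-free $\E$-algebra $Q$ in this category, on generators
\[
W=K\oplus W_2\oplus\dots\oplus W_{p-1},
\]
such that $W_j$ is finite-dimensional of weight $j$, and $Q_{(j)}$ is acyclic for $2\le j\le p-1$. Suppose that the generators of weight less than $j$ have been chosen. The weight $j$ part of the algebra they generate has finite-dimensional cohomology, by \eqref{eq: comparison} and the filtration by word length. It therefore receives a quasi-isomorphism from a bounded complex $V$ of finitely generated projectives. Attaching $W_j=V[1]$ along this map replaces the weight $j$ part by the mapping cone, and leaves lower weights unchanged.

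Let $P=(\Sym_B W,d)$ be the commutative quotient of $Q$, and let $J$ be the kernel of the projection $\varphi\colon Q\to P$. Filter $J$ by word length. The layers of length $r<p$ are acyclic by \eqref{eq: comparison}, and words of length $p$ involve only $K$. So $\varphi$ is a quasi-isomorphism in weights less than $p$, and $J_0\to J_{(p),[N]}$ is a quasi-isomorphism. By Lemma~\ref{lem: U} and naturality of the connecting map, the class of $U$ in $P_{(p),[N]}$ is not in the image of $\varphi^*$.

Choose a homogeneous functional on $H^*(P_{(p),[N]})$ that vanishes on this image and has value $1$ on $[U]$, and represent it by a chain map. By \eqref{eq: duality}, we obtain a map of dg $B$-modules
\[
\lambda\colon P_{(p)}\to Bu,\qquad \lambda(U)=b_{[N]}u,
\]
such that $\lambda\varphi\colon Q_{(p)}\to Bu$ is $B$-linearly null-homotopic. Put $A=P[\lambda]$. The evident morphism $g\colon F\to P\to A$ sends $U$ to $b_{[N]}u$, which is not a coboundary. Lemma~\ref{lem: homotopic} gives a zig-zag of quasi-isomorphisms of $\E$-algebras
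\[
A\longleftarrow Q[\lambda\varphi]\simeq Q[0]\longrightarrow H.
\]
The last map is the identity in weights $0$ and $p$, is $K\to ka$ in weight $1$, and is zero otherwise.

The algebra $A$ is finite-dimensional. Increasing $\alpha$ just regrades it, so it is simply-connected for $\alpha$ large. The only non-zero multidegree $\mu$ for which $p\mu$ occurs in $A$ is that of $a$. There $A_\mu=ka$, and $a^p=0$ because $|u|\ne p\alpha$. So $A$ has divided powers by Lemma~\ref{lem: PD}.
\end{proof}

\begin{example}
For $p=2$, we can take the $43$-dimensional algebra $A=B\oplus K\oplus Bu$, with $|b_i|=4$, $|a|=16$ and $|u|=29$. Apart from the action of $B$, the only non-zero product of basis elements is $a\,c_{123}=b_1b_2b_3u$. The cocycle is
\[
U=a\,c_{123}+c_1c_{23}+c_2c_{13}+c_3c_{12}.
\]
Indeed, $H_3(G)$ is spanned by the sum of the eight basis elements of $G_3$, whose image in $G_{\Sigma_2}$ is $2U=0$. So $\lambda\varphi$ is null-homotopic.\qed
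\end{example}

\subsection{Invariance along commutative zig-zags}

In characteristic $p$, products defined by quasi-free cdgas need not be invariant under quasi-isomorphisms \cite{FC}. We prove invariance under a condition on degrees. For $i\in\Z$, let
\[
D(i)=\begin{cases}
\emptyset & p\text{ odd},\ i\text{ odd},\\
\{p^ji,\ p^ji+1 : j\ge1\} & p\text{ odd},\ i\text{ even},\\
\{2^j(i-1)+2 : j\ge1\} & p=2.
\end{cases}
\]

\begin{lemma}\label{lem: acyclic}
Let $A$ be a cdga whose cohomology vanishes in the degrees in $D(i)$. Then every $e\in A^i$ is in the image of a morphism $Z\to A$, where $Z$ is an augmented cdga with $H^*(Z)=k$.
\end{lemma}

\begin{proof}
Start with $Z_0=\Sym(e_0,de_0)$ and $e_0\mapsto e$. If $p$ and $i$ are odd, take $Z=Z_0$.

If $p$ is odd and $i$ is even, then $H^*(Z_0)$ is the free graded commutative algebra on $e_0^p$ and $e_0^{p-1}de_0$. Form $Z_1$ by freely adjoining $f_1$ and $e_1$, with $df_1=e_0^p$ and $de_1=e_0^{p-1}de_0$. The map
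\[
\Sym(f_1,df_1)\otimes\Sym(e_1,de_1)\longrightarrow Z_1
\]
is a quasi-isomorphism, since it is obtained from the quasi-isomorphism $\Sym(df_1,de_1)\to Z_0$ by tensoring with a semifree module. As $f_1$ is odd, the first factor has cohomology $k$. Hence $H^*(Z_1)$ is free on $e_1^p$ and $e_1^{p-1}de_1$, where $|e_1|=pi$, and we can repeat the step. Each step kills the generators of the preceding cohomology, so $Z=\bigcup Z_j$ has cohomology $k$. It is augmented by sending all generators to zero. The obstructions to extending $Z_{j-1}\to A$ over $Z_j$ lie in $H^{p^ji}(A)$ and $H^{p^ji+1}(A)$, which vanish.

If $p=2$, then $H^*(Z_0)=k[e_0^2]$. The same argument applies with one new generator at each step, $de_j=e_{j-1}^2$. The obstruction has degree $|e_j|+1=2^j(i-1)+2$.
\end{proof}

\begin{lemma}\label{lem: lifting}
Let $f\colon A'\to A$ be a quasi-isomorphism of cdgas, and suppose that $H^*(A)$ vanishes in the degrees in $D(|v|-1)$ for every generator $v$ of $F$. Then for every $g\colon F\to A$ there is $g'\colon F\to A'$ with $f^*g'^*=g^*$.
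\end{lemma}

\begin{proof}
Let $Z$ be the tensor product of the algebras given by Lemma~\ref{lem: acyclic}, over all elements of $A$ in the degrees $|v|-1$. The inclusion $A'\to A'\otimes Z$ is a quasi-isomorphism. It has a retraction $r$, and $f$ extends to a quasi-isomorphism $\pi\colon A'\otimes Z\to A$, which is onto in the degrees $|v|-1$. Note that $\pi^*=f^*r^*$.

We lift $g$ along $\pi$ to a morphism $\hat g$, first on the $b_i$ and then on the $c_S$ by induction on $|S|$. Suppose that $\hat g(dv)$ is defined. It is a cocycle mapping to $dg(v)$, so it equals $dx$ for some $x$. The cocycle $g(v)-\pi(x)$ equals $\pi(x')+de$ for some cocycle $x'$ and some $e\in A^{|v|-1}$. Write $e=\pi(\hat e)$ and set $\hat g(v)=x+x'+d\hat e$. Finally, take $g'=r\hat g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}(1)]
We show that the algebra $A$ of Proposition~\ref{prop: A} is not formal as a cdga. Its cohomology $H$ lives in the degrees
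\[
2ps,\qquad \alpha,\qquad p\alpha-N+2ps\qquad(0\le s\le N).
\]
We first check the hypothesis of Lemma~\ref{lem: lifting}. The elements of $D(|c_S|-1)$ exceed $\alpha$. For $p$ odd they are congruent to $0$ or $1$ modulo $2p$, whereas $p\alpha-N+2ps\equiv2$. For $p=2$ they are even, whereas $p\alpha-N+2ps$ is odd. The set $D(|b_i|-1)$ is empty for $p$ odd. For $p=2$ its elements are congruent to $2$ modulo $4$, and $H$ vanishes in such degrees.

If $A$ were formal, we could move $g$ along a zig-zag, by composition and by Lemma~\ref{lem: lifting}, to obtain $g'\colon F\to H$ with $g'(U)\ne0$. But for $S\neq\emptyset$ we have
\[
\alpha<|c_S|\le\alpha+(2p-1)N<p\alpha-N,
\]
so $g'(c_S)=0$. Every monomial of $U$ contains such a $c_S$, because $U$ has positive homological degree. Hence $g'(U)=0$, a contradiction.
\end{proof}

\section{\texorpdfstring{$E_n$ vs $E_{n+1}$}{En vs En+1} formality}\label{sec: En}

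In this section, we prove Theorem~\ref{thm: main}(2). The integer $N$ and the even degrees $|b_i|$ are again arbitrary. For an $\E_m$-algebra or $\E$-algebra $C$, consider the subalgebra
\[
\wt C=k\oplus(B^+\otimes C)\ \subseteq\ B\otimes C .
\]
An element $y\in C$ is visible in $\wt C$ only through the elements $x_i=b_iy$. These satisfy the relations $x_ib_j-b_ix_j=0$ on which the determinant Massey products of \cite{FMM} are based. We show that $\wt C$ has a commutative model, and that it retains an obstruction to the formality of $C$ when $N$ is large.

\begin{lemma}\label{lem: rectification}
Let $C$ be an $\E$-algebra with finite-dimensional cohomology. If the degrees $|b_i|$ are large, then $\wt C$ is quasi-isomorphic, as an $\E$-algebra, to a finite-dimensional simply-connected divided power algebra.
\end{lemma}

\begin{proof}
We work in squarefree complexes over $k$. Let $W$ be finite-dimensional with $W_\emptyset=0$. In a non-zero tensor of $W^{\otimes r}$ the factors have distinct multidegrees, so $W^{\otimes r}$ is a complex of free $k\Sigma_r$-modules. By \eqref{eq: comparison} and the filtration by word length, every quasi-free algebra $(\E(W),d)$ maps quasi-isomorphically onto the finite-dimensional cdga $(\Sym W,d)$.

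Now build a quasi-isomorphism $(\E(W),d)\to\wt C$ by induction on the size of the multidegree $S\ne\emptyset$. The algebra on the generators already chosen has finite-dimensional cohomology, so finitely many new generators of multidegree $S$ make the map a quasi-isomorphism in that multidegree. They affect no other multidegree of size at most $|S|$. The resulting cdga $(\Sym W,d)$ has divided powers by Lemma~\ref{lem: PD}. Increasing the degrees $|b_i|$ just regrades it, and eventually makes it simply-connected.
\end{proof}

\subsection{Higher Hochschild cohomology}

Let $X=\Delta^m/\partial\Delta^m$ be the simplicial $m$-sphere, $m\ge1$. For a multigraded, graded commutative algebra $R$ and a multigraded $R$-module $M$, denote by $\Hoch^q_{[m]}(R,M)$ the cohomology of the cosimplicial module
\[
q\longmapsto\Hom\bigl(R^{\otimes(X_q\setminus *)},M\bigr)
\]
of multidegree-preserving maps \cite{Pirashvili}. The structure maps multiply the factors sent to the same simplex, and factors sent to the base point act on $M$. For $m=1$ this is the multidegree-preserving part of Hochschild cohomology.

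For use in Section~\ref{sec: Harrison}, the ground ring $\Lambda$ in the next proposition is either $k$ or $\Z/p^2$. We define $B$ and $\wt T$ over $\Lambda$ by the same formulas, and \eqref{eq: duality} still holds.

\begin{proposition}\label{prop: restriction}
Let $T=\Lambda[y]/(y^e)$, where $y$ has weight $1$, and either $|y|$ is even and $e=p$, or $|y|$ is odd and $e=2$. Place all coefficient modules in weight $p$, with $y$ acting by zero.
\begin{enumerate}
\item $\Hoch^q_{[m]}(T,\Lambda)=0$ for $q>mp$.
\item For $I\subseteq[N]$ and $q<N-|I|-p$, restriction is an isomorphism
\[
\Hoch^q_{[m]}(B\otimes T,\,b_IB)\longrightarrow\Hoch^q_{[m]}(\wt T,\,b_IB).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $I=\emptyset$. By \eqref{eq: duality}, the $q$-cochains of $B\otimes T$ with values in $B$ are dual to the part of weight $p$ and multidegree $[N]$ of $B\otimes(B\otimes T)^{\otimes(X_q\setminus*)}$. A monomial there is specified by the positions $f=(f_1,\dots,f_N)\in X_q^N$ of the $b_i$, and by the multiset $z=\{z_1,\dots,z_p\}$ of positions of the letters $y$. It is non-zero exactly when $z$ avoids the base point and has all multiplicities less than $e$. If $|y|$ is odd, reordering $z$ introduces the sign of the permutation. Simplicial operators act on the positions.

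Thus we have the cochain complex of a finite simplicial pair, and it computes
\[
H^*_c\bigl((S^m)^N\times\Omega;\mathcal L\bigr).
\]
Here $\Omega$ is the space of $p$-element multisets in $\mathbb R^m=S^m\setminus*$ with multiplicities less than $e$. The local system $\mathcal L$ is constant if $|y|$ is even. If $|y|$ is odd, then $\Omega$ is the unordered configuration space and $\mathcal L$ is its sign system. Taking $N=0$ gives (1), since the pair has no cells above dimension $mp$.

The monomials coming from $\wt T$ are those in which every $z_l$ is one of the $f_i$. So restriction of cochains is onto, and its kernel computes $H^*_c(V;\mathcal L)$, for the open set
\[
V=\{(f,z): \text{some } z_l \text{ is different from all the } f_i\}.
\]
The fibre of $V\to\Omega$ over $z$ is $V_z=\bigcup_{l}(S^m\setminus\{z_l\})^N$, a union of at most $p$ open sets. Their intersections have the form $(S^m\setminus Z)^N$ with $Z$ finite and non-empty. The groups $H_c^*(S^m\setminus Z;\Lambda)$ are free and vanish in degree $0$, so these intersections have no compactly supported cohomology below degree $N$. By Mayer--Vietoris, $H^q_c(V_z;\Lambda)=0$ for $q\le N-p$. These groups are the stalks of the higher direct images of $\mathcal L$ with proper supports. The Leray spectral sequence therefore gives $H_c^q(V;\mathcal L)=0$ for $q\le N-p$.

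Now let $I$ be arbitrary. Cochains with values in $B/(b_i:i\in I')$ only involve the variables outside $I'$. For these coefficients, the kernel of restriction is therefore acyclic in degrees $q\le N-|I'|-p$. The module $b_IB$ has a finite right resolution by sums of such quotients with $I'\subseteq I$, obtained by tensoring the resolutions $0\to(b_i)\to\Lambda[b_i]/(b_i^2)\to\Lambda\to0$ for $i\in I$. The kernel of restriction is an exact functor of the coefficients. Hence for $b_IB$ it is acyclic in degrees $q\le N-|I|-p$, which gives (2).
\end{proof}

\subsection{Square-zero extensions}

We recall the obstruction theory that we need; see \cite[Section 7.4.1]{HA}. Let $R$ and $M$ be as above, over $k$. By an \emph{extension of $R$ by $M$} we mean a surjection of multigraded $\E_m$-algebras $D\to D'$ with square-zero kernel $M$, together with a quasi-isomorphism $D'\to R$ through which $D'$ acts on $M$.

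The mapping cone of $M\to D$ is an algebra quasi-isomorphic to $R$, and it projects to the trivial extension $R\oplus M[1]$. This defines a class $\theta_m(D)$ in the group $H^1_{E_m}(R,M)$ of derived derivations from $R$ to $M[1]$, natural in maps of extensions. The algebra $D$ is the homotopy pullback of this derivation and the zero derivation. Consequently, $\theta_m(D)=0$ if and only if $D\to R$ has a section up to homotopy, and in that case $D\simeq R\oplus M$. We use multidegree-preserving derivations. On a multigraded cofibrant resolution they form a direct summand of the complex of all derivations, so forgetting the multigrading does not affect the vanishing of $\theta_m(D)$.

\begin{lemma}\label{lem: theta}
Suppose that $H^*(D)\to R$ has a multiplicative section. Then $D$ is $E_m$-formal if and only if $\theta_m(D)=0$.
\end{lemma}

\begin{proof}
If $\theta_m(D)=0$, then $D\simeq R\oplus M$ is formal. Conversely, given an equivalence $H^*(D)\simeq D$, we may assume that it induces the identity in cohomology. Then the composite $R\to H^*(D)\simeq D\to R$ is an equivalence, so $D\to R$ has a section up to homotopy.
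\end{proof}

The $E_m$-cotangent complex fits in a natural cofibre sequence $\int_{S^{m-1}}R\to R\to L_R[m]$, by \cite[Thm.~1.1]{Francis} or \cite[Thm.~7.3.5.1]{HA}. For commutative $R$ and symmetric coefficients, $E_m$-Hochschild cohomology is higher Hochschild cohomology over $S^m$ \cite{GTZ}. When $M$ has positive weight, the first term of the sequence contributes no multidegree-preserving maps to $M$. So $H^1_{E_m}(R,M)$ is the part of total degree $m+1$ of $\Hoch^*_{[m]}(R,M)$. If all multidegree-preserving cochains have internal degree $-t$, this reads
\begin{equation}\label{eq: Francis}
H^1_{E_m}(R,M)\cong\Hoch^{m+1+t}_{[m]}(R,M),
\end{equation}
naturally in $R$ and $M$.

\begin{proof}[Proof of Theorem~\ref{thm: main}(2)]
Let $y$ have weight $1$ and degree congruent to $n$ modulo $2$. By F.~Cohen \cite[Thms.~1.3, 5.2 and 5.3]{Cohen}, there is a cocycle
\[
\xi\in\E_{n+1}(p)\otimes_{\Sigma_p}(ky)^{\otimes p},\qquad |\xi|=p|y|-n(p-1),
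\]
whose class in $\E(p)\otimes_{\Sigma_p}(ky)^{\otimes p}$ is non-zero. It defines the top Dyer--Lashof operation, a natural operation on the cohomology of $\E_{n+1}$-algebras. This operation is zero on cdgas, because operadic chains of non-zero degree act trivially on them.

Let $Y$ be the free $\E$-algebra on $y$, modulo weights greater than $p$. Choose a chain map $\lambda\colon Y_{(p)}\to kw$ with $\lambda(\xi)=w$, and put $C=Y[\lambda]$, using the construction of Section~\ref{sec: squarefree} over $k$. By \eqref{eq: comparison}, $C$ is an extension of $T=\Sym(y)/(y^p)$ by $kw$, and $T$ is as in Proposition~\ref{prop: restriction}. As $|w|\ne p|y|$, the ring $H^*(C)$ is the trivial extension $T\oplus kw$. Likewise, $B\otimes C$ is an extension of $B\otimes T$ by $Bw$, and $\wt C$ is an extension of $\wt T$ by $B^+w$. Lemma~\ref{lem: theta} applies to all three, and so does \eqref{eq: Francis}, with $t=n(p-1)$. Take $N=(n+1)p+3$.

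The class $\theta_n(C)$ lies in $\Hoch^{np+1}_{[n]}(T,kw)$, which is zero by Proposition~\ref{prop: restriction}(1). So $C$ is $E_n$-formal. The functor $C\mapsto\wt C$ preserves quasi-isomorphisms, and preserves cdgas with zero differential. Hence $\wt C$ is $E_n$-formal.

In $B\otimes C$, the operation $\xi$ sends $[y]$ to $[w]\neq0$. So $B\otimes C$ is not $E_{n+1}$-formal, and
\[
0\ne\theta_{n+1}(B\otimes C)\in\Hoch^{np+2}_{[n+1]}(B\otimes T,Bw).
\]
Since $np+2<N-p$, Proposition~\ref{prop: restriction}(2) shows that the restriction of this class to $\wt T$ is non-zero. By naturality for the inclusion $\wt C\subseteq B\otimes C$, this restriction is the image of $\theta_{n+1}(\wt C)$ under $B^+w\to Bw$. Thus $\theta_{n+1}(\wt C)\ne0$, and $\wt C$ is not $E_{n+1}$-formal. Lemma~\ref{lem: rectification} replaces $\wt C$ by a divided power algebra of the required kind.
\end{proof}

\section{Harrison vs Hochschild cohomology}\label{sec: Harrison}

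In this section, we prove Theorem~\ref{thm: Harrison}. We view Hochschild cochains as functions on the bar construction, and Harrison cochains are those which vanish on shuffle products, as in \cite{FMM}.

\smallskip

For $l\ge1$, the Adams operation $\psi^l$ cuts a word into $l$ consecutive, possibly empty, pieces in all ways and shuffles them. We use the following standard facts \cite[Section 4.5]{Loday}, \cite{GS}. Over any ground ring, $\psi^l$ acts as a chain map on Hochschild cochains with symmetric coefficients. It is multiplication by $l$ on Harrison cochains with at least one argument, since only the $l$ cuts with a single non-empty piece contribute. On words of length $r\ge1$ we have $\psi^l=\sum_{i=1}^r l^ie^{(i)}$, where the Eulerian idempotents $e^{(i)}$ have coefficients in $\Z[1/r!]$, and $e^{(1)}$ annihilates shuffle products.

\begin{proposition}\label{prop: injective}
For $m\le p$, the map $\Harr^m(H,H)\to\Hoch^m(H,H)$ is injective for every $H$.
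\end{proposition}

\begin{proof}
Cochains with at most one argument are Harrison cochains, so assume $m\geq3$. The chain map $\pi=-\sum_{l=1}^{p-1}l^{-1}\psi^l$ is the identity on Harrison cochains. On cochains with $1\le r\le p-1$ arguments it equals $e^{(1)}$, because $\sum_{l=1}^{p-1}l^{i-1}$ is $-1$ for $i=1$ and is $0$ for $2\le i\le p-1$. If a Harrison $m$-cocycle $f$ equals $\delta\varphi$, then $f=\pi f=\delta(\pi\varphi)$, and $\pi\varphi$ is a Harrison cochain.
\end{proof}

The classes in the kernel will be Bocksteins of a $p$-th power. A similar combination occurs in Mundinger's work on the Hochschild--Kostant--Rosenberg spectral sequence \cite{Mundinger}.

\begin{proposition}\label{prop: not injective}
For every $m>p$, there is a finite-dimensional graded commutative $k$-algebra $H$ for which $\Harr^m(H,H)\to\Hoch^m(H,H)$ is not injective.
\end{proposition}

\begin{proof}
Write $m=p+j+1$ and take $N=2m$. We work over $\Lambda=\Z/p^2$, with $T=\Lambda[y]/(y^2)$ and $|y|$ odd. Consider the squarefree Koszul resolution $K$ of $\Lambda$ over $B$, with $K_i=\bigoplus_{|I|=i}b_IB$. Define $M$ by the exact sequence
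\begin{equation}\label{eq: syzygy}
0\to M\to K_j\to\dots\to K_0\to\Lambda\to0 .
\end{equation}
All these modules are free over $\Lambda$. We place them in weight $p$, with $y$ acting by zero. Until the last paragraph, cochains are normalised and preserve multidegrees.

A cochain of $\wt T$ with squarefree coefficients only sees words whose letters have disjoint non-empty multidegrees in $[N]$. The span of the $r!$ orderings of $r$ such letters, modulo shuffles, is free of rank $(r-1)!$; a basis is given by the orderings with a fixed first letter. Hence the Harrison complex of $\wt T$, like its Hochschild complex, is an exact functor of squarefree coefficients. In particular, $0\to M/p\to M\to M/p\to0$ gives compatible Bockstein maps $\beta$ in the two theories.

Both complexes of $\wt T$ vanish for the coefficients $\Lambda$, since every word of weight $p$ involves some $b_i$. By \eqref{eq: syzygy}, cohomology in degree $p+j$ with coefficients in $M$ is therefore hypercohomology in degree $p$ with coefficients in the complex $K_{\le j}$, in either theory. Define
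\[
\rho\colon\Hoch^{p+j}(\wt T,M)\cong\Hoch^p(\wt T,K_{\le j})\cong\Hoch^p(B\otimes T,K_{\le j})\longrightarrow\Hoch^p(T,\Lambda)=\Lambda .
\]
The second isomorphism comes from Proposition~\ref{prop: restriction}(2) for the circle, because $p+j+1<N-j-p$. The last map is restriction to $T$, followed by evaluation on $[y|\cdots|y]$. There is a compatible map $\rho$ modulo $p$. All the maps commute with Adams operations. Since $y$ has even degree in the bar construction, $\psi^l$ multiplies $[y|\cdots|y]$ by $l^p$. Thus
\begin{equation}\label{eq: eigenvalue}
\rho\,\psi^l=l^p\rho .
\end{equation}

Let $\vartheta$ be the $p$-cocycle of $B\otimes T$ with values in $K_0=B$ given by
\[
\vartheta[b_{S_1}y|\cdots|b_{S_p}y]=b_{S_1}\cdots b_{S_p}.
\]
It is the $B$-linear extension of the generator of $\Hoch^p(T,\Lambda)$. Its value on an $(i,p-i)$-shuffle is a multiple of $\binom pi$, so it is a Harrison cocycle modulo $p$. Restricting it to $\wt T$, we obtain a class $x\in\Harr^{p+j}(\wt T,M/p)$ with $\rho(x)=1$.

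The image of $x$ in Hochschild cohomology lifts to the coefficients $M$, because $\vartheta$ is defined over $\Lambda$. So $\beta x\in\Harr^m(\wt T,M/p)$ maps to zero in Hochschild cohomology. Suppose that $\beta x=0$. Then $x$ lifts to $\hat x\in\Harr^{p+j}(\wt T,M)$, and $\rho(\hat x)$ is a unit of $\Lambda$. Since $\psi^l\hat x=l\hat x$, equation \eqref{eq: eigenvalue} gives $l^p\equiv l\pmod{p^2}$ for all $l\geq 1$. This is false for $l=p$. Hence $\beta x\ne0$.

Finally, put $R=\wt T\otimes_\Lambda k$ and $M_k=M\otimes_\Lambda k$, and let $H=R\oplus M_k$ be the trivial square-zero extension. The normalised multidegree-preserving cochains of $R$ with values in $M_k$ are a retract of the full Hochschild complex of $H$ with values in $H$. One extends cochains by zero in one direction, and restricts and projects in the other. Both maps preserve Harrison cochains, so $\beta x$ gives a non-zero class in the kernel for $H$.
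\end{proof}

Propositions~\ref{prop: injective} and~\ref{prop: not injective} together prove Theorem~\ref{thm: Harrison}.

\section{Commutative vs divided power formality}\label{sec: PD}

For the remaining implication, we resolve a ring that has no divided powers. The ring is a variant of Koblitz's example \cite[3.2.4]{BO}.

\begin{proof}[Proof of Theorem~\ref{thm: main}(3)]
Let $r=2p-1$, and take $N=2r$ and $|b_i|=2$. Let $\sigma_j\in B$ be the $j$-th elementary symmetric polynomial in the elements $z_i=b_{2i-1}b_{2i}$, and put $H=B/(\sigma_1)$.

Suppose that $H$ has divided powers. Then $\gamma_j(z_i)=b_{2i-1}^j\gamma_j(b_{2i})=0$ for $j\ge2$, and the addition formula gives $\sigma_p=\gamma_p(\sigma_1)=0$ in $H$. So $\sigma_p$ is a multiple of $\sigma_1$ in $B$. This is impossible, because in $B$ we have
\[
\sigma_1\sigma_{p-1}=p\,\sigma_p=0,\qquad \sigma_p\sigma_{p-1}=\binom{2p-1}{p}z_1\cdots z_r\ne0 .
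\]

On the other hand, $B$ has divided powers by Lemma~\ref{lem: PD}. Tate's construction \cite{Tate} gives a quasi-isomorphism of cdgas $B\langle X\rangle\to H$, by adjoining exterior and divided power variables that kill homology. The algebra $B\langle X\rangle$ is a tensor product of algebras with divided powers, and its differential is compatible with them. Grade it by polynomial degree in the $b_i$, and choose the variables homogeneously and minimally. There are then finitely many in each homological degree $h\geq1$. Each has polynomial degree $t>h$, and hence cohomological degree $2t-h\ge2$.

The part of polynomial degree greater than $N$ is an acyclic ideal, stable under divided powers. The quotient $A$ is a finite-dimensional simply-connected divided power algebra, with a quasi-isomorphism of cdgas $A\to H$. It is not formal as a divided power algebra, since that would endow $H$ with divided powers.
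\end{proof}

\end{document}
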